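\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TS}{\mathrm{TS}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\RS}{\mathrm{RS}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\inte}{int}

\title{\bf Undominated regulation\\ with multidimensional private information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the regulation of a monopolist whose cost depends on any number of privately known parameters. Any mechanism can be written as paying the monopolist the full value of its output and then taxing its production plan. A \emph{pit} of the tax schedule is a component of a sublevel set that does not contain shutdown. We show that filling the pits weakly raises total surplus and weakly lowers rent at every type. Conversely, every pit-free mechanism is a limit of undominated mechanisms, and of mechanisms that are optimal for priors with smooth positive densities. This determines the closure of both sets in every dimension. With one parameter, the absence of pits amounts to downward distortion. With several products it remains restrictive, but it allows all prices to be below marginal cost at once. If both fixed and marginal costs are private, it requires only that consumer surplus be nonnegative. The results also apply to multiproduct nonlinear pricing with convex costs.
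\end{abstract}

\section{Introduction}

A regulator faces a monopolist who knows more than the regulator about its costs. Which regulatory mechanisms can be discarded without reference to a prior? When the only private information is a constant marginal cost, as in the leading case of \citet{BM}, the answer is well understood. \citet{MP} show that a mechanism which cannot be improved type by type has a quantity floor and distorts output downward, and that these conditions are nearly sufficient.

A regulated firm usually has several products, and its fixed cost need not be better known than its marginal costs. Types are then unordered, and distortions can go in either direction \citep{AR,Sz}. It is not clear what should replace downward distortion, or whether anything does. This paper answers that question for any number of cost parameters, any compact convex set of types, and any concave Lipschitz value of output.

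The answer is stated in terms of taxes. Pay the monopolist the whole value of what it produces, as in \citet{LM}, and charge a tax that depends on the production plan and is zero at shutdown. The schedule has a \emph{pit} if some plan cannot be joined to shutdown without crossing a ridge of higher taxes. We call a mechanism \emph{pit-free} if some type earns no rent and the mechanism is generated by a schedule without pits.

Theorem \ref{t:fill} shows that pits should always be filled. Raising the tax in each pit to the level at which the pit overflows weakly increases total surplus and weakly decreases rent at every type.

Our main result, Theorem \ref{t:main}, is the converse. A mechanism is pit-free if and only if it is a limit of undominated mechanisms, and if and only if it is a limit of mechanisms that are optimal for full-support priors. The priors can be taken to have smooth positive densities. When the value of output is strictly concave, the approximating mechanisms are uniquely optimal. Consequently, any property of optimal regulation that holds for all such priors and survives limits follows from the absence of pits. On the way, Theorem \ref{t:menu} gives a finite test for the undomination of a finite menu, which is exact under strict concavity when a positive measure of types shuts down.

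The characterization has three implications. First, with one cost parameter it reduces to downward distortion. This includes the bilinear cost of \citet{BM}, for which \citet{MP} treat only two polar cases. Second, with several products a restriction survives: the gap between first-best surplus and rent has no strict local minimum at an interior type that earns rent. The sign of distortions does not survive, since an optimal mechanism can price every product below its marginal cost. Third, if the fixed cost is a separate private parameter, however narrow its range, then every mechanism that leaves consumers a nonnegative surplus and some type no rent is a limit of undominated mechanisms. The quantity floor and downward distortion both disappear.

The closest result for multidimensional types is due to \citet{LN}. In the multi-good monopoly problem, where both parties' payoffs are linear, they show that uniquely optimal mechanisms are dense, so that optimality has virtually no prior-free content. Our theorem identifies the restriction that appears once the principal's payoff is concave, as it is in regulation and in the pricing model of \citet{RC}. It also explains why the restriction is invisible in the linear case: under constant returns, the only pits come from negative taxes.

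Section \ref{s:model} sets up the model and Section \ref{s:pit} introduces pit-free mechanisms. Section \ref{s:und} contains the characterization, Section \ref{s:imp} its implications, and Section \ref{s:lit} a discussion of earlier work. Proofs are in the appendices.

\section{Model}\label{s:model}

\subsection{Market}

The monopolist carries out a \emph{plan} $x\in X\subset\R^n$, where $x=0$ is shutdown. Its type is $\theta\in\Theta\subset\R^n$ and its cost is $\theta\cdot x$. The value of the plan to consumers, net of any commonly known cost, is $V(x)$. Total surplus is
\[
\TS(\theta,x)=V(x)-\theta\cdot x .
\]
We maintain two assumptions.
\begin{itemize}
\item[A1.] $X$ and $\Theta$ are compact and convex, $0\in X$, and $\Theta$ has nonempty interior.
\item[A2.] $V$ is concave and Lipschitz, and $V(0)=0$.
\end{itemize}
Let $L=\max_{x\in X}|x|$ and let $\Lambda$ be a Lipschitz constant of $V$. The formula $V(z)=\max_{x\in X}\{V(x)-\Lambda|z-x|\}$ extends $V$ to a concave $\Lambda$-Lipschitz function on $\R^n$. Supergradients refer to this extension.

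\subsection{Regulatory mechanisms}

A mechanism $M=(x,u)$ consists of Borel maps that assign to each type a plan $x(\theta)\in X$ and a rent $u(\theta)\in\R$. The monopolist's receipts from sales and subsidies are then $u(\theta)+\theta\cdot x(\theta)$. Put
\[
X_u(\theta)=\{y\in X:\ u(\theta')\ge u(\theta)+(\theta-\theta')\cdot y\ \text{ for all }\theta'\in\Theta\}.
\]
The mechanism is incentive compatible (IC) if $x(\theta)\in X_u(\theta)$ for all $\theta$, and individually rational (IR) if $u\ge0$. From now on, all mechanisms are IC and IR, and $\U$ denotes the set of their rent functions.

Each $u\in\U$ is convex and $L$-Lipschitz, and $X_u(\theta)=\{-\nabla u(\theta)\}$ for almost every $\theta$. We say that mechanisms \textbf{converge} if their rent functions converge uniformly. The set $\{(u,\theta,y):y\in X_u(\theta)\}$ is closed, so plans and transfers then converge almost everywhere.

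\subsection{Regulator's surplus and undominated mechanisms}

Consumer surplus at type $\theta$ is $\TS(\theta,x(\theta))-u(\theta)$. The regulator adds a fraction $\alpha\in[0,1)$ of the rent, and so obtains
\[
\RS(\theta,M)=\TS(\theta,x(\theta))-(1-\alpha)u(\theta).
\]

\begin{defn}
$M'$ \textbf{dominates} $M$ if $\RS(\cdot,M')\ge\RS(\cdot,M)$ on $\Theta$ and the two functions differ. $M$ is \textbf{undominated} if no mechanism dominates it. $M$ is \textbf{optimal} for a prior $G$ on $\Theta$ if it maximizes $\int\RS(\theta,M)\,dG(\theta)$ among all mechanisms.
\end{defn}

The best payoff at $\theta$ compatible with the rent function $u$ is
\[
R_u(\theta)=\max_{y\in X_u(\theta)}\TS(\theta,y)-(1-\alpha)u(\theta).
\]
It is upper semicontinuous in $(u,\theta)$ by the closedness just noted. It is concave in $u$ because IC and IR are linear constraints and $V$ is concave. A mechanism is \textbf{favorable} if it attains $R_u(\theta)$ at every type. By the measurable maximum theorem, every $u\in\U$ is the rent function of a favorable mechanism. Being favorable restricts a mechanism only on a null set of types.

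\subsection{Remarks on the model}\label{s:ex}

The model includes the following cases. In the second and third, $W$ is a concave Lipschitz value of output with $W(0)=0$, and the firm operates with probability $r$.
\begin{enumerate}
\item \emph{Several products.} Here $X=[0,\bar q]^n$, $\theta$ is the vector of marginal costs, and $\nabla V(x)$ is the vector of prices.

\item \emph{One cost parameter.} Producing $q\in[0,\bar q]$ costs $k_0+k_1\theta+(c_0+c_1\theta)q$, with $k_0,k_1\ge0$ and $c_1>0$. Take $x=r(k_1+c_1q)$, and let $V(x)$ be the largest value of $r[W(q)-k_0-c_0q]$ among pairs $(r,q)$ that give $x$. Incentives depend on $(r,q)$ only through $x$, so any other choice of $(r,q)$ is dominated. The model of \citet{MP} is $k_1=c_0=0$, $c_1=1$. There the maximizing pair is their floor randomization.

\item \emph{Private fixed and marginal costs.} Producing $q\in[0,\bar q]^{n-1}$ costs $k+c\cdot q$, and $\theta=(k,c)$. Take $x=(r,rq)$ and $V(x)=rW(q)$.

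\item \emph{Nonlinear pricing.} No signs are imposed on $\theta$ or $V$. Let $-\theta$ be a buyer's tastes, let $-V$ be a seller's convex cost, and let $\alpha=0$. This is the problem of \citet{RC} with a compact product space. The taxes below are then the seller's markups.
\end{enumerate}

\section{Pit-free mechanisms}\label{s:pit}

A \emph{tax schedule} is a continuous function $\sigma:X\to\R$ with $\sigma(0)=0$. A monopolist who is free to choose $x$ and receives $V(x)-\sigma(x)$ earns
\[
u_\sigma(\theta)=\max_{x\in X}\{\TS(\theta,x)-\sigma(x)\}.
\]
Every maximizer belongs to $X_{u_\sigma}(\theta)$, and $u_\sigma\in\U$.

\begin{defn}
A \textbf{pit} of $\sigma$ is a connected component of a set $\{x\in X:\sigma(x)<d\}$, $d\in\R$, that does not contain $0$. A mechanism $(x,u)$ is \textbf{pit-free} if $\min u=0$ and $u=u_\sigma$ for some tax schedule $\sigma$ without pits.
\end{defn}

Thus a schedule has no pits exactly when it is nonnegative and its strict sublevel sets are connected. On an interval $[0,\bar x]$, this says that it is nondecreasing. In higher dimensions, the valleys that lead down to shutdown may wind in any direction.

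There is a canonical way to turn a mechanism $M=(x,u)$ into a pit-free one. Let $u_0=u-\min u$ and define
\begin{equation}\label{e:tau}
\tau_u(y)=\max_{\theta\in\Theta}\{\TS(\theta,y)-u_0(\theta)\}.
\end{equation}
The maximum is attained at $\theta$ if and only if $y\in X_u(\theta)$. Hence $\tau_u$ is the smallest tax schedule that generates $u_0$. Now fill its pits:
\begin{equation}\label{e:fill}
\hat\tau_u(y)=\inf_{\gamma}\ \max_{s\in[0,1]}\tau_u(\gamma(s)),
\end{equation}
where $\gamma$ ranges over continuous paths in $X$ from $0$ to $y$. Let $\hat u$ be the rent function generated by $\hat\tau_u$, and let $\widehat M=(\hat x,\hat u)$ be favorable.

\begin{theorem}\label{t:fill}
For every mechanism $M$, the mechanism $\widehat M$ is pit-free and satisfies
\[
\TS(\theta,\hat x(\theta))\ge\TS(\theta,x(\theta))\quad\text{and}\quad \hat u(\theta)\le u(\theta)\qquad\text{for all }\theta .
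\]
Moreover, $M$ is pit-free if and only if $\hat u=u$, and limits of pit-free mechanisms are pit-free. A mechanism that is not pit-free is dominated, and it is not optimal for any full-support prior.
\end{theorem}

The usual danger in raising a tax is that the monopolist moves to a distant plan on which it pays less. Filling avoids this. To reach a lower tax along a straight line, the monopolist must cross a ridge on which the tax has not changed. Its original payoff is concave along that line, so it is willing to stop at the ridge.

\section{Undominated mechanisms}\label{s:und}

We begin with finite menus. A \emph{contract} is a pair $a=(x_a,t_a)\in X\times\R$. It gives the monopolist $\pi_a(\theta)=t_a-\theta\cdot x_a$ and consumers $\CS(a)=V(x_a)-t_a$. A \emph{menu} is a finite set $A$ of contracts that contains the shutdown contract $o=(0,0)$. Its rent function is $u_A=\max_{a\in A}\pi_a$. A contract $a\in A$ is \emph{best} for $\theta$ if $\pi_a(\theta)=u_A(\theta)$. It is \emph{used} if the set $C_a$ of types for which it is best has nonempty interior. Let $M_A$ be a favorable mechanism with rent function $u_A$. It assigns a contract of $A$ to almost every type.

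\begin{defn}
A contract $a\in A$ \textbf{steps down} to $b\in A$ if both are best for some type in $\inte\Theta$, and
\begin{equation}\label{e:step}
\CS\big((1-\lambda)a+\lambda b\big)<\CS(a)\qquad\text{for all }\lambda\in(0,1].
\end{equation}
\end{defn}

If $V$ is differentiable and strictly concave and $b\neq a$, condition \eqref{e:step} says that a monopolist whose marginal costs were the prices $\nabla V(x_a)$ would weakly prefer $b$ to $a$.

\begin{theorem}\label{t:menu}
If every used contract other than $o$ steps down to some contract of $A$, then $M_A$ is undominated. If $V$ is strictly concave on $X$ and $o$ is used, this condition is also necessary.
\end{theorem}

An improvement on $M_A$ cannot raise any type's rent, and it must offer shutdown. The proof shows that it must then keep every used contract, in increasing order of consumer surplus. Such menus turn out to be dense among pit-free mechanisms, which leads to our main result.

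\begin{theorem}\label{t:main}
For every $\alpha\in[0,1)$ and every mechanism $M$, the following are equivalent.
\begin{enumerate}
\item $M$ is pit-free.
\item $M$ is a limit of undominated mechanisms.
\item $M$ is a limit of mechanisms each of which is optimal for some full-support prior.
\end{enumerate}
In (2), the mechanisms can be taken of the form $M_A$. In (3), the priors can be taken to have smooth positive densities. If $V$ is strictly concave on $X$, the optimal mechanism for each such prior is unique up to a null set of types.
\end{theorem}

The difficult implication is from (1) to (2). We first place finitely many contracts along paths to shutdown, with taxes that fall strictly along each path. This is not yet enough, because a path may pass through contracts that no type in $\Theta$ would choose, and these do not constrain an improvement. We therefore reroute each path so that it descends slowly through contracts each of which is best for some type. The rerouted menu passes the test of Theorem \ref{t:menu}.

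\subsection{Discussion}

Theorems \ref{t:fill} and \ref{t:main} give a test that involves neither a prior nor $\alpha$: compute \eqref{e:tau} and \eqref{e:fill}, and check whether $\hat u=u$. They also show that filling exhausts the prior-free improvements that depend continuously on the mechanism. Indeed, let $\Phi:\U\to\U$ be continuous with $R_{\Phi(u)}\ge R_u$ for all $u$. By Lemma \ref{l:rigid} in Appendix \ref{a:und}, $\Phi$ fixes the rent function of every undominated mechanism. It therefore fixes that of every pit-free mechanism.

The limits in Theorem \ref{t:main} cannot be dropped. In the model of \citet{MP} the efficient mechanism is pit-free, and they show that it is dominated when demand is smooth. Beyond finite menus, we do not determine which pit-free mechanisms are exactly undominated. Nor does uniqueness hold for every concave $V$. With $n=1$ and linear $V$, every prior admits an optimal posted price, whereas lotteries over posted prices can be pit-free.

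The rationalizing priors may be very concentrated. Theorem \ref{t:main} describes what follows from optimality alone, and bounds on the density could restrict mechanisms further. On the other hand, the theorem does not rely on payoffs at null sets of types. If domination were defined almost everywhere, an optimal mechanism for a positive density would be undominated, and an undominated mechanism would be pit-free. The closure would be the same.

\section{Implications for regulation}\label{s:imp}

Let $S(\theta)=\max_{x\in X}\TS(\theta,x)$ be the first-best surplus, and let $x^E(\theta)$ be a maximizer. It is unique for almost every $\theta$.

\subsection{One cost parameter}

\begin{proposition}\label{p:one}
Let $X=[0,\bar x]$ and $\Theta=[\underline\theta,\bar\theta]$. A mechanism is pit-free if and only if $u(\bar\theta)=0$ and $x(\theta)\le x^E(\theta)$ for almost every $\theta$.
\end{proposition}

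The absence of pits is thus the multidimensional form of downward distortion. For the bilinear cost of Section \ref{s:ex}, the variable that is distorted downward is $r(k_1+c_1q)$.

\subsection{Several products}

The following restriction holds in every dimension.

\begin{proposition}\label{p:min}
If $(x,u)$ is pit-free, then $S-u$ has no strict local minimum at a type $\theta_0\in\inte\Theta$ with $u(\theta_0)>0$.
\end{proposition}

For example, let $V$ be differentiable and strictly concave on $X=[0,\bar q]^n$. Suppose that $\theta_0\in\inte\Theta$ earns rent and $x^E(\theta_0)\in\inte X$. If all types near $\theta_0$ were pooled at $x^E(\theta_0)$, then $S-u$ would have a strict local minimum at $\theta_0$. So neither such a mechanism, nor any mechanism close to it, is undominated or optimal for a full-support prior.

By contrast, one cannot even guarantee that \emph{some} product is priced at or above marginal cost.

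\begin{proposition}\label{p:over}
Let $n\ge2$, and let $V$ be differentiable and strictly concave on $X=[0,\bar q]^n$. Let $\theta_0\in\inte\Theta$ satisfy $x^E(\theta_0)\in\inte X$. There is a prior with a smooth positive density whose optimal mechanism has $\partial_iV(x(\theta))<\theta_i$ for every product $i$ and every $\theta$ in a neighborhood of $\theta_0$.
\end{proposition}

\subsection{Private fixed and marginal costs}

Say that $V$ has \emph{constant returns} if $V(\lambda x)=\lambda V(x)$ for all $x\in X$ and $\lambda\in[0,1]$. Linear $V$ is one example. The third model of Section \ref{s:ex} is another, whatever the demand, because scaling a plan there means scaling the probability of operation.

\begin{proposition}\label{p:crs}
If $V$ has constant returns, a mechanism is pit-free if and only if $\min u=0$ and consumer surplus is nonnegative for almost every type.
\end{proposition}

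Take the market of \citet{MP}, and let the fixed cost range over an arbitrarily short interval. Consider any menu whose contracts leave consumers a nonnegative surplus, and under which some type shuts down. It may prescribe output below the quantity floor, random operation above the floor, or prices below marginal cost. Its mechanism is nevertheless a limit of undominated mechanisms, and of optimal ones. Exact knowledge of the fixed cost is therefore essential to the prior-free structure that they find.

\section{Related literature}\label{s:lit}

Our starting point is \citet{MP}, whose dominance criterion we use. Filling plays the role of their truncation of output at the efficient level, and our Lemma \ref{l:rigid} is a relative of their Theorem 5. Their arguments use the order on a one-dimensional type space. Downward distortion for general one-dimensional priors is studied by \citet{He}.

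Regulation with multidimensional information has mostly been studied for a given prior. \citet{LS} and \citet{Ar} allow private information about demand, which our model does not cover. \citet{Ro} considers private fixed and marginal costs. \citet{AR} and \citet{Sz} find upward distortions in two-product models. \citet{RC} characterize the optimum for a given density by their sweeping conditions. We ask which mechanisms arise as the density varies.

\citet{MV} relate undominated and optimal mechanisms for a multi-good monopolist, and \citet{LN} prove the density result described in the introduction. Their method, based on extreme points, yields unique optimality in the linear case, which we do not claim. Proposition \ref{p:crs} extends the conclusion without uniqueness to all concave values with constant returns. Undominated mechanisms in other environments are studied by \citet{BLW} and \citet{GL}. Other robust criteria for regulation and screening are analyzed by \citet{GS}, \citet{BHM} and \citet{Ka}.

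Three tools come from elsewhere. The operation \eqref{e:fill} is known in image analysis as grayscale reconstruction \citep{Vi}. The approximation of undominated choices by Bayesian ones goes back to \citet{Wa} and \citet{ABB}, and Lemma \ref{l:bayes} adapts that idea. Its proof also uses the proportional discount on markups of \citet{MaP}.

\appendix

\section{Proofs of Section \ref{s:pit}}

\begin{proof}[Proof of Theorem \ref{t:fill}]
For any tax schedule $\sigma$, define $\hat\sigma$ as in \eqref{e:fill}. Clearly $\hat\sigma\ge\max\{\sigma,0\}$ and $\hat\sigma(0)=0$. Appending a segment to a path gives
\begin{equation}\label{e:seg}
\hat\sigma(z)\le\max\Big\{\hat\sigma(y),\ \max_{[y,z]}\sigma\Big\}\qquad\text{for all }y,z\in X.
\end{equation}
Since $\sigma(y)\le\hat\sigma(y)$, any modulus of continuity of $\sigma$ is also one of $\hat\sigma$. So $\hat\sigma$ is a tax schedule. If $\hat\sigma(y)<d$, some path from $0$ to $y$ has $\sigma<d$ throughout, and then $\hat\sigma<d$ along it. So $\hat\sigma$ has no pits. Relatively open connected subsets of the convex set $X$ are polygonally connected, so $\hat\sigma=\sigma$ whenever $\sigma$ has no pits. Finally, $\sigma\mapsto\hat\sigma$ is monotone and $1$-Lipschitz in the supremum norm.

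Write $\tau=\tau_u$. From $\hat\tau\ge\tau$ we get $0\le\hat u\le u_0\le u$. Thus $\min\hat u=0$ and $\widehat M$ is pit-free. In particular, $M$ is pit-free if $\hat u=u$. Conversely, suppose $\min u=0$ and $u=u_\sigma$ with $\sigma$ free of pits. Then $\tau\le\sigma$, so $\hat\tau\le\hat\sigma=\sigma$ and $\hat u\ge u$. The map $u\mapsto\hat u$ is continuous, so its fixed points form a closed set.

Fix $\theta$ and write $x=x(\theta)$. The function
\[
g(y)=\TS(\theta,y)-\tau(y)=\min_{\theta'\in\Theta}\{u_0(\theta')+(\theta'-\theta)\cdot y\}
\]
is concave, and is maximized at $x$. We claim that $\TS(\theta,\cdot)-\hat\tau$ has a maximizer $z$ with $\hat\tau(z)\ge\hat\tau(x)$. Let $y$ be any maximizer, and suppose $\hat\tau(y)<\hat\tau(x)$. Let $z$ maximize $\tau$ on $[y,x]$. Applying \eqref{e:seg} to $y$ and $x$ gives $\tau(z)\ge\hat\tau(x)>\hat\tau(y)$. Applying it to $y$ and $z$ then gives $\hat\tau(z)=\tau(z)$. Hence
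\[
\TS(\theta,z)-\hat\tau(z)=g(z)\ge g(y)\ge\TS(\theta,y)-\hat\tau(y),
\]
which proves the claim. For this maximizer $z\in X_{\hat u}(\theta)$,
\[
\TS(\theta,\hat x(\theta))\ge\TS(\theta,z)\ge\TS(\theta,x)+\hat\tau(z)-\hat\tau(x)\ge\TS(\theta,x).
\]
It follows that $\RS(\cdot,\widehat M)-\RS(\cdot,M)\ge(1-\alpha)(u-\hat u)$. If $M$ is not pit-free, the right side is continuous, nonnegative and not identically zero. This gives the last assertion.
\end{proof}

\section{Proofs of Section \ref{s:und}}\label{a:und}

\begin{lemma}\label{l:rigid}
If $u,v\in\U$ and $R_v\ge R_u$, then $v\le u$. A mechanism $(x,u)$ is undominated if and only if it is favorable and $u$ is the only $v\in\U$ with $R_v\ge R_u$.
\end{lemma}

\begin{proof}
Let $\theta$ maximize $v-u$. Then $u(\theta')-u(\theta)\ge v(\theta')-v(\theta)$ for all $\theta'$, so $X_v(\theta)\subseteq X_u(\theta)$. Therefore $R_u(\theta)\ge R_v(\theta)+(1-\alpha)(v(\theta)-u(\theta))$, and $v(\theta)\le u(\theta)$.

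An undominated mechanism is favorable, and for it $R_v\ge R_u$ implies $R_v=R_u$. The first part, applied in both directions, gives $v=u$. Conversely, if $(x,u)$ is favorable and is dominated by $(x',v)$, then $R_v\ge R_u$ and $R_v\ne R_u$, so $v\neq u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:menu}]
Write $u=u_A$. The sets $C_a$ of the used contracts have a closed and dense union. So $u$ is the maximum of $\pi_a$ over used contracts.

\medskip\noindent\textsc{Step 1.} \emph{If a used contract $a$ steps down to $b$, there are a used contract $c$ and a type $\theta_1\in C_a\cap C_c$ such that $X_u(\theta_1)=[x_a,x_c]$ and \eqref{e:step} holds with $c$ in place of $b$.}

Let $a$ and $b$ be best for $\theta_0\in\inte\Theta$. Let $N$ be the set of used contracts other than $a$ that are best for $\theta_0$. Near $\theta_0$, the set $C_a$ coincides with $\theta_0+K$, where
\[
K=\{h\in\R^n: h\cdot(x_c-x_a)\ge0\text{ for all }c\in N\}.
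\]
This cone has nonempty interior. Delete redundant inequalities, so that each remaining $c\in N$ defines a facet of $K$. Since $\pi_b\le\pi_a$ on $C_a$, we have $h\cdot(x_b-x_a)\ge0$ on $K$. By Farkas' lemma, $x_b-x_a=\sum_{c\in N}\mu_c(x_c-x_a)$ with $\mu_c\ge0$. All these contracts give $\theta_0$ the same payoff, so $b-a=\sum_{c\in N}\mu_c(c-a)$.

Suppose each $c\in N$ had a $\lambda_c\in(0,1]$ with $\CS(a+\lambda_c(c-a))\ge\CS(a)$. For small $\lambda>0$, the contract $a+\lambda(b-a)$ is a convex combination of $a$ and these contracts. Concavity of $\CS$ would contradict \eqref{e:step}. So some $c\in N$ satisfies \eqref{e:step}.

Because $c$ defines a facet, $a$ and $c$ are both best on a nonempty relatively open subset $O\subset\inte\Theta$ of the hyperplane $H=\{\pi_a=\pi_c\}$. No third used contract ties with them on all of $H$. Otherwise three used contracts would be collinear, and the middle one would be best only on $H$. We can therefore choose $\theta_1\in O$ for which no third used contract is best. Near $\theta_1$ we have $u=\max\{\pi_a,\pi_c\}$, so $X_u(\theta_1)=[x_a,x_c]$.

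\medskip\noindent\textsc{Step 2: sufficiency.} Let $v\in\U$ satisfy $R_v\ge R_u$. By Lemma \ref{l:rigid}, $v\le u$, and it suffices to prove $\pi_a\le v$ for every used $a$. For $a=o$ this is IR. For the others we use induction on $\CS(a)$.

Take $c$ and $\theta_1$ from Step 1. Since $\CS(c)<\CS(a)$, we have $\pi_c\le v$. Thus $v(\theta_1)=u(\theta_1)$, and $X_v(\theta_1)\subseteq X_u(\theta_1)=[x_a,x_c]$. As $R_v(\theta_1)\ge R_u(\theta_1)$, some $y=(1-\lambda)x_a+\lambda x_c\in X_v(\theta_1)$ has $\TS(\theta_1,y)\ge\TS(\theta_1,x_a)$. Subtracting $u(\theta_1)$ gives $\CS((1-\lambda)a+\lambda c)\ge\CS(a)$, so $\lambda=0$. Hence $x_a\in X_v(\theta_1)$, which says that $\pi_a\le v$.

\medskip\noindent\textsc{Step 3: necessity.} Let $V$ be strictly concave and $o$ used. Suppose that a used contract $a\neq o$ steps down to no contract. Call a used $c\ne a$ a \emph{neighbor} if $C_a\cap C_c$ meets $\inte\Theta$. Let $w\ge0$ be the maximum of $\pi_c$ over used $c\ne a$.

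At each $\theta\in\inte C_a$, this maximum is attained by a neighbor. Indeed, let $c$ attain it and let $\theta'\in\inte C_c$. Then $w=\pi_c$ on $[\theta,\theta']\subset\inte\Theta$, and $\pi_a=\pi_c$ somewhere on this segment.

Condition \eqref{e:step} fails for each neighbor $c$. By strict concavity, some mixture $m_c$ of $a$ and $c$ therefore has $\CS(m_c)>\CS(a)$. Let $d=\min_c\CS(m_c)$, and define
\[
w'(\theta)=\max_{y\in X}\big\{\TS(\theta,y)-\max\{\tau_u(y),d\}\big\},\qquad v=\max\{w,w'\}.
\]
Then $v\in\U$ and $v\le u$. Since $\pi_{m_c}\le u$, the value of $\tau_u$ at the plan of $m_c$ is at most $\CS(m_c)$. Hence $w'\ge\pi_{m_c}\ge\pi_c$ on $C_a$. So $v=w'$ on $\inte C_a$, and by continuity on $C_a$.

Outside $C_a$, the convex functions $v$ and $u$ agree locally, so $R_v=R_u$ there. Let $\theta\in C_a$ and $x\in X_u(\theta)$. If $\tau_u(x)\ge d$, then $x$ attains $w'(\theta)=u(\theta)$, so $x\in X_v(\theta)$. If $\tau_u(x)<d$, any $y$ that attains $w'(\theta)$ lies in $X_v(\theta)$ and has $\TS(\theta,y)\ge w'(\theta)+d\ge\TS(\theta,x)$. Thus $R_v\ge R_u$ everywhere.

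On $\inte C_a$ we have $w<u$. There we also have $w'<u$, because $X_u(\theta)=\{x_a\}$ and $\tau_u(x_a)=\CS(a)<d$. So $v\neq u$, and $M_A$ is dominated by Lemma \ref{l:rigid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Lemma \ref{l:dense} below and Theorem \ref{t:menu} show that (1) implies (2), with finite menus. Lemma \ref{l:bayes} below shows that (2) implies (3), with smooth positive densities. Theorem \ref{t:fill} shows that (3) implies (1).

Suppose $V$ is strictly concave and two mechanisms are optimal for the same positive density. Their average is IC and IR, and it does strictly better unless their plans agree almost everywhere. Their rent functions then differ by a constant, and both have minimum zero.
\end{proof}

\begin{lemma}\label{l:dense}
Let $(x,u)$ be pit-free and $\varepsilon>0$. There is a menu $A^*$ with $\|u_{A^*}-u\|_\infty\le(5+2L)\varepsilon$ in which every contract other than $o$ steps down to another contract.
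\end{lemma}

\begin{proof}
Let $u=u_\sigma$, where $\sigma$ has no pits.

\medskip\noindent\textsc{Step 1: a menu with descending paths.} Choose a finite set $Z\subset X\setminus\{0\}$ such that restricting the choice under $\sigma$ to $Z\cup\{0\}$ costs each type at most $\varepsilon$. For each $z\in Z$, take a polygonal path from $0$ to $z$ in $\{\sigma<\sigma(z)+\varepsilon\}$. Divide each side into equal steps, obtaining points $0=x_0,x_1,\dots,x_N=z$. Let $p_i$ be a supergradient of $V$ at $x_i$, and put
\[
B_i=V(x_i)-V(x_{i-1})-p_i\cdot(x_i-x_{i-1}).
\]
By concavity, $0\le B_i\le(p_{i-1}-p_i)\cdot(x_i-x_{i-1})$. On each side these bounds telescope, and their sum is at most $2\Lambda$ times the step length. So we can take the steps small enough that $\sum_iB_i<\varepsilon$. Define $\kappa_0=0$ and
\[
\kappa_i=\max_{j\le i}\sigma(x_j)+\sum_{j=1}^{i}B_j+\varepsilon\Big(1+\frac iN\Big),\qquad i=1,\dots,N .
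\]
Let $a_i=(x_i,V(x_i)-\kappa_i)$, so that $a_0=o$. Since $\kappa_i-\kappa_{i-1}>B_i$, for $\lambda\in(0,1]$ we have
\begin{equation}\label{e:desc}
\CS\big((1-\lambda)a_i+\lambda a_{i-1}\big)\le\kappa_i-\lambda(\kappa_i-\kappa_{i-1}-B_i)<\CS(a_i).
\end{equation}
Let $A$ consist of $o$ and all these contracts, for all $z\in Z$. We have $\kappa_i\ge\sigma(x_i)+\varepsilon$ for $i\geq1$, and $\kappa_N\le\sigma(z)+4\varepsilon$. Therefore
\begin{equation}\label{e:close}
u-5\varepsilon\le u_A\le\max\{0,u-\varepsilon\}.
\end{equation}

\medskip\noindent\textsc{Step 2: reduction to a claim.} Since $\min u=0$, \eqref{e:close} shows that $u_A$ vanishes at some interior type. Choose a polytope $\Theta'\subset\inte\Theta$ that contains such a type and comes within $\varepsilon$ of every point of $\Theta$. For $y\in X$ and $\theta\in\Theta'$, put
\[
\tau(y)=\max_{\theta'\in\Theta'}\{\TS(\theta',y)-u_A(\theta')\},\qquad
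Y_\theta=\{y\in X:\tau(y)=\TS(\theta,y)-u_A(\theta)\}.
\]
The function $\tau$ is Lipschitz. Each $Y_\theta$ is cut out of $X$ by linear inequalities, so it is convex, and $\tau$ is concave on it. The maximum that defines $\tau$ can be restricted to the finitely many vertices of the polytopes $C_a\cap\Theta'$. Hence every segment in $X$ splits into finitely many segments, each contained in a single $Y_\theta$.

Let $A'\ni o$ be the set of contracts of $A$ that are best for some type in $\Theta'$. Any contract $b$ with $\pi_b\le u_A$ has $\tau(x_b)\le\CS(b)$. If $b\in A$ is best for $\theta\in\Theta'$, then $\tau(x_b)=\CS(b)$ and $x_b\in Y_\theta$.

Write $y\to y'$ if $y$ and $y'$ lie in a common $Y_\theta$ and $\tau((1-\lambda)y+\lambda y')<\tau(y)$ for all $\lambda\in(0,1]$. Steps 3--5 prove the following.

\medskip\noindent\textbf{Claim.} \emph{For each $a\in A'\setminus\{o\}$ there is a finite chain $x_a\to\dots\to x_b$, with at least one arrow, such that $b\in A'$.}

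\medskip Given the claim, let $A^*$ consist of $A'$ and the contracts $(y,V(y)-\tau(y))$ for all plans $y$ in these chains. No added contract pays more than $u_A$ on $\Theta'$, so $u_{A^*}=u_A$ on $\Theta'$. Both functions are $L$-Lipschitz, and \eqref{e:close} gives the required bound. For $y\in Y_\theta$, the contract $(y,V(y)-\tau(y))$ equals $(y,\theta\cdot y+u_A(\theta))$. It is affine in $y$, pays type $\theta$ exactly $u_{A^*}(\theta)$, and has consumer surplus $\tau(y)$. So every arrow is a step down in $A^*$. Every contract of $A^*$ other than $o$ is the origin of an arrow, and the lemma follows.

\medskip\noindent\textsc{Step 3: a low path with high points beside it.} Fix $a\in A'\setminus\{o\}$ and let $d=\tau(x_a)=\CS(a)$. Follow the path of Step 1 from $a$ back to $o$. Mixtures of contracts of $A$ pay at most $u_A$. By \eqref{e:desc}, $\tau<d$ at every plan on this path after the first. Subdivide the path at points $x_a=\xi_0,\xi_1,\dots,\xi_m=0$ so that $[\xi_{i-1},\xi_i]\subset Y_{\theta_i}$ for some $\theta_i\in\Theta'$. Put $\zeta_0=x_a$. We seek points
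\begin{equation}\label{e:high}
\zeta_i\in Y_{\theta_i}\cap Y_{\theta_{i+1}}\quad\text{with}\quad\tau(\zeta_i)\ge d,\qquad 1\le i<m .
\end{equation}

Suppose $i$ is the first index for which no such point exists. Since $\xi_i\in Y_{\theta_i}\cap Y_{\theta_{i+1}}$, an affine minorant of $u_A$ on $\Theta'$ touches it at both $\theta_i$ and $\theta_{i+1}$. So $u_A$ is affine on $[\theta_i,\theta_{i+1}]$. A contract $b\in A$ that is best for the midpoint is then best for both endpoints. Thus $b\in A'$, and $x_b$ lies in the convex set $Y_{\theta_i}\cap Y_{\theta_{i+1}}$, on which $\tau<d$. Replace the path after $\xi_i$ by the segment $[\xi_i,x_b]$. Reset $m=i+1$, $\xi_m=x_b$, $\theta_m=\theta_i$, and put $\zeta_i=\zeta_{i-1}$.

In all cases we now have a path that ends at $\xi_m=x_b$ for some $b\in A'$, has $\tau<d$ after its first point, and admits points satisfying \eqref{e:high}. If $m=1$, then $x_a\to x_b$ and the claim holds. Assume $m\geq2$.

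\medskip\noindent\textsc{Step 4: a strictly descending path.} Move a pair $(\xi,\zeta)$ as follows. Start at $(\xi_1,\zeta_0)$. For $i=1,\dots,m-1$, first move $\zeta$ linearly from $\zeta_{i-1}$ to $\zeta_i$, and then move $\xi$ linearly from $\xi_i$ to $\xi_{i+1}$. Both points lie in $Y_{\theta_i}$ during the first move and in $Y_{\theta_{i+1}}$ during the second. Parametrize the motion piecewise linearly by $s\in[0,1]$. By compactness, $\tau(\xi(s))\le d'$ for some $d'<d$. By concavity, $\tau(\zeta(s))\ge d$.

Fix a strictly decreasing affine function $\ell:[0,1]\to(d',d)$. The function
\[
\varphi(s,\rho)=\tau\big((1-\rho)\xi(s)+\rho\zeta(s)\big),\qquad\rho\in[0,1],
\]
is concave in $\rho$ and Lipschitz in $s$, uniformly in $\rho$. It satisfies $\varphi(s,0)<\ell(s)<\varphi(s,1)$. Hence there is a unique $\rho(s)\in(0,1)$ with $\varphi(s,\rho(s))=\ell(s)$. By concavity, every chord of $\varphi(s,\cdot)$ over $[0,\rho(s)]$ has slope at least $d-\ell(0)>0$. If $\rho(s')\le\rho(s)$, it follows that
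\begin{align*}
(d-\ell(0))\,(\rho(s)-\rho(s'))&\le\ell(s)-\varphi(s,\rho(s'))\\
&\le|\ell(s)-\ell(s')|+|\varphi(s',\rho(s'))-\varphi(s,\rho(s'))|.
\end{align*}
So $\rho$ is Lipschitz. The path $y(s)=(1-\rho(s))\xi(s)+\rho(s)\zeta(s)$ is therefore Lipschitz, and $\tau(y(s))=\ell(s)$.

Since $y(0)\in(\xi_0,\xi_1]$, we have $x_a\to y(0)$. Since $\varphi(1,\cdot)$ is strictly increasing on $[0,\rho(1)]$, we have $y(1)\to x_b$.

\medskip\noindent\textsc{Step 5: finitely many arrows suffice.} It remains to join $y(s_0)$ to $y(s_1)$ by a finite chain, where $I=[s_0,s_1]$ is the parameter interval of one move. On $I$, the path stays in a single $Y_\theta$. There $\tau$ agrees with $f=\TS(\theta,\cdot)-u_A(\theta)$, which is finite and concave on $\R^n$.

Fix $s\in I$ and write $y=y(s)$. Let $D(h)$ be the one-sided directional derivative of $f$ at $y$. It is positively homogeneous, and $f(y+h)=f(y)+D(h)+o(|h|)$ as $h\to0$. For $s'\in I\setminus\{s\}$, put $h=y(s')-y$. Then $h\neq0$. Since $y(\cdot)$ is Lipschitz and $\ell$ has a nonzero slope, $|f(y+h)-f(y)|\ge\eta|h|$ for a constant $\eta>0$.
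\begin{itemize}
\item If $s'>s$ is close to $s$, then $D(h)<0$. By concavity, $f(y+\lambda h)\le f(y)+\lambda D(h)<f(y)$ for $\lambda\in(0,1]$. So $y(s)\to y(s')$.
\item If $s'<s$ is close to $s$, then $f(y+2h)-f(y+h)=f(y+h)-f(y)+o(|h|)>0$. By concavity, $\lambda\mapsto f(y+\lambda h)$ is strictly increasing on $[0,1]$. So $y(s')\to y(s)$.
\end{itemize}
Let $s^*$ be the supremum of those $s\in I$ for which $y(s)$ is reached from $y(s_0)$ by a finite, possibly empty, chain. By the second case, $y(s^*)$ is reached. By the first, $s^*=s_1$. This proves the claim.
\end{proof}

\begin{lemma}\label{l:bayes}
Every undominated mechanism is a limit of mechanisms that are optimal for priors with smooth positive densities.
\end{lemma}

\begin{proof}
Let $(x,u)$ be undominated, so that it is favorable and $\min u=0$. Fix $\varepsilon>0$. The set $\mathcal K=\{v\in\U:v\le1+L\operatorname{diam}\Theta\}$ is convex, and it is compact by the Arzel\`a--Ascoli theorem. Subtracting $\min v$ from any $v\in\U$ weakly raises $R_v$ and gives an element of $\mathcal K$. So it suffices to optimize over $\mathcal K$.

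Let $\mathcal F=\{v\in\mathcal K:\|v-u\|_\infty\ge\varepsilon\}$. By Lemma \ref{l:rigid}, each $v\in\mathcal F$ has $R_v<R_u$ at some type. By joint upper semicontinuity and compactness, there are types $\theta_1,\dots,\theta_m$ and numbers $\delta,\rho>0$ with the following property:
\begin{equation}\label{e:far}
\text{each $v\in\mathcal F$ has an $i$ such that } R_v(\theta)\le R_u(\theta_i)-4\delta\text{ whenever }|\theta-\theta_i|\le\rho .
\end{equation}

Next we find a rent function that does well near every $\theta_i$. Write $\tau=\tau_u$ and $T=\|\tau\|_\infty$. Let $w$ be generated by $(1-\eta)\tau$ for a small $\eta>0$. Then $\|w-u\|_\infty\le\eta T$, and $w\in\mathcal K$. Suppose type $\theta$ chooses $y$ under $(1-\eta)\tau$. Type $\theta_i$ weakly prefers $x(\theta_i)$ to $y$ under $\tau$. Adding the two inequalities gives
\[
\eta\,[\tau(y)-\tau(x(\theta_i))]\ge(\theta-\theta_i)\cdot(y-x(\theta_i))\ge-2L|\theta-\theta_i| .
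\]
Now $R_u(\theta_i)=\tau(x(\theta_i))+\alpha u(\theta_i)$ and $R_w(\theta)\ge(1-\eta)\tau(y)+\alpha w(\theta)$. Hence
\[
R_w(\theta)\ge R_u(\theta_i)-2\eta T-L(1+2/\eta)|\theta-\theta_i| .
\]
Choose $\eta$ small and then reduce $\rho$, so that $R_w(\theta)\ge R_u(\theta_i)-\delta$ whenever $|\theta-\theta_i|\le\rho$.

Let $f_i$ be the density on $\Theta$ proportional to $\exp(-N|\theta-\theta_i|^2)$, and put
\[
J_i(v)=\int_\Theta R_v(\theta)f_i(\theta)\,d\theta-R_u(\theta_i)+2\delta .
\]
Payoffs are uniformly bounded on $\mathcal K$. For large $N$, therefore, $J_i(w)\ge0$ for all $i$, and by \eqref{e:far} each $v\in\mathcal F$ has $J_i(v)\le-\delta$ for some $i$. Each $J_i$ is concave, and it is upper semicontinuous by Fatou's lemma.

Choose $k$ with $e^{k\delta}>m$, and let $v^*$ minimize $\Psi(v)=\sum_ie^{-kJ_i(v)}$ over $\mathcal K$. Since $\Psi(v^*)\le\Psi(w)\le m$, we have $v^*\notin\mathcal F$. For $v\in\mathcal K$ and $\lambda\in[0,1]$, concavity gives
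\[
\sum_ie^{-k[(1-\lambda)J_i(v^*)+\lambda J_i(v)]}\ge\Psi\big((1-\lambda)v^*+\lambda v\big)\ge\Psi(v^*).
\]
Differentiating at $\lambda=0$ yields $\sum_i\mu_iJ_i(v)\le\sum_i\mu_iJ_i(v^*)$, where $\mu_i=e^{-kJ_i(v^*)}$. So a favorable mechanism with rent function $v^*$ is optimal for the density proportional to $\sum_i\mu_if_i$, and $\|v^*-u\|_\infty<\varepsilon$.
\end{proof}

\section{Proofs of Section \ref{s:imp}}

If $u=u_\sigma$, then $x(\theta)$ is the plan chosen under $\sigma$ whenever $X_u(\theta)$ is a singleton. This is the case for almost every $\theta$.

\begin{proof}[Proof of Proposition \ref{p:one}]
Rent functions are nonincreasing, so $\min u=u(\bar\theta)$. Consider types whose efficient plan is unique. For them, $\TS(\theta,\cdot)$ is strictly increasing below $x^E(\theta)$ and strictly decreasing above it. A schedule without pits is nondecreasing, so under it no such type chooses a plan above $x^E(\theta)$.

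Conversely, suppose $u(\bar\theta)=0$ and $x\le x^E$ almost everywhere. The surplus inequality of Theorem \ref{t:fill} gives $\hat x\ge x$ almost everywhere. Hence $\hat u(\theta)=\int_\theta^{\bar\theta}\hat x\ge\int_\theta^{\bar\theta}x=u(\theta)$, and so $\hat u=u$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:min}]
Let $u=u_\sigma$, where $\sigma$ has no pits. Extend $u$ and $S$ to $\R^n$ by their defining maxima. Suppose $\theta_0$ is a strict local minimum of the stated kind. Choose a closed ball $B\subset\Theta$ centered at $\theta_0$ on which $u>0$, and a number $d$ with $S(\theta_0)-u(\theta_0)<d<\min_{\partial B}(S-u)$. For each plan $y$ with $\sigma(y)<d$, let
\[
O_y=\{\theta\in\R^n:S(\theta)-\TS(\theta,y)+\sigma(y)<d\}.
\]
This set is convex, contains every supergradient of $V$ at $y$, and lies in $\{S-u<d\}$. So it is nonempty, and it is either contained in $B$ or disjoint from $B$. Any point of $O_y$ belongs to $O_{y'}$ for all $y'$ near $y$. The same alternative therefore holds throughout the connected set $\{\sigma<d\}$.

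The plan $y$ chosen by $\theta_0$ has $\sigma(y)<d$ and $\theta_0\in O_y$. Hence $O_0\subset B$. But a supergradient $p$ of $V$ at $0$ lies in $O_0$ and satisfies $u(p)\le S(p)=0$. This contradicts $u>0$ on $B$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:over}]
By strict concavity, $x^E$ is single-valued and continuous. Let $\mathbf 1=(1,\dots,1)$. Since $x^E(\theta_0)\neq0$, some type $\theta'=\theta_0+\eta'\mathbf 1\in\Theta$ has $S(\theta')<S(\theta_0)$. Fix $d$ strictly between these two values, and a closed ball $B\subset\inte X$ centered at $x^E(\theta_0)$. For small $\eta>0$, the plan $y^*=x^E(\theta_0-\eta\mathbf 1)$ lies in $\inte B$ and satisfies
\[
\nabla V(y^*)=\theta_0-\eta\mathbf 1,\qquad \TS(\theta_0,y^*)>\max\Big\{d,\ \max_{\partial B}\TS(\theta_0,\cdot)\Big\}.
\]
In particular, $y^*$ is not the center of $B$. Let $\Gamma$ be a path that runs radially outward from $y^*$ to $\partial B$, then along $\partial B$, and then radially to $0$. Such a path exists because $n\ge2$. By strict concavity, $y^*$ is the unique maximizer of $\TS(\theta_0,\cdot)$ on $\Gamma$.

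Take $K>\Lambda+\max_\Theta|\theta|$ and define
\[
\sigma(y)=\min\{K|y|,\ d+K\operatorname{dist}(y,\Gamma)\}.
\]
This schedule has no pits, and $u_\sigma(\theta)=\max\{0,\max_\Gamma\TS(\theta,\cdot)-d\}$. Thus $u_\sigma(\theta')=0$ and $X_{u_\sigma}(\theta_0)=\{y^*\}$. By Theorem \ref{t:main}, there are mechanisms $(x_k,u_k)$, optimal for smooth positive densities, with $u_k\to u_\sigma$. The set $\{(u,\theta,y):y\in X_u(\theta)\}$ is closed, so $x_k(\theta)\to y^*$ as $k\to\infty$ and $\theta\to\theta_0$ jointly. The conclusion follows for large $k$, because $\nabla V$ is continuous on $\inte X$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:crs}]
If $u=u_\sigma$ and $\sigma$ has no pits, consumer surplus equals $\sigma(x(\theta))\ge0$ almost everywhere. Conversely, suppose $\min u=0$ and consumer surplus is nonnegative almost everywhere. For $\lambda\in[0,1]$,
\[
\tau_u(\lambda y)=\max_{\theta\in\Theta}\{\lambda\TS(\theta,y)-u(\theta)\}\le\lambda\tau_u(y).
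\]
The sublevel sets of $\sigma=\max\{\tau_u,0\}$ are therefore star-shaped about $0$, and $\sigma$ has no pits. We have $u_\sigma\le u$, with equality wherever the consumer surplus $\tau_u(x(\theta))$ is nonnegative. By continuity, $u_\sigma=u$.
\end{proof}

\end{document}
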